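\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp convergence rates for fast marching methods\\ via stopped random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fast marching method solves the eikonal equation by advancing a front through a grid, one shell of nodes after another. It is routinely called a first order method. Yet for variable speeds and non-smooth solutions, the general error bound available in the maximum norm has the exponent $1/2$ of Crandall and Lions. In this paper we determine the true rate. The error is $O(h\log(1/h))$ if the speed is $C^{1,1}$, and $O(h^{2\alpha/(2+\alpha)})$ if it is $C^\alpha$ with $0<\alpha<2$. In particular it is $O(h^{2/3})$ for Lipschitz speeds, and we prove that this rate persists in the presence of smooth obstacles. Examples show that none of these bounds can be improved. Our analysis expresses the numerical solution through a stopped random walk, and measures the progress of the walk by the distance from its own starting point. It places no condition on the source set, shocks or caustics. In the absence of obstacles it also covers anisotropic metrics and unstructured meshes.

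\medskip\noindent\textbf{Keywords:} fast marching, eikonal equation, stopped random walks, semiconcavity, convergence rates
\end{abstract}

\section{Introduction}

The eikonal equation
\begin{equation}\label{eq:eik}
|\nabla u|=f\ \text{ in }\R^d\setminus\Gamma,\qquad u=g\ \text{ on }\Gamma,
\end{equation}
describes the arrival time of a front that leaves a source set $\Gamma$ and travels with speed $1/f$. It is solved numerically in seismic imaging, path planning and image segmentation, and it supplies the fill order in Telea's inpainting algorithm \cite{Telea}. The standard discretization on $h\Z^d$ is the upwind scheme of Rouy and Tourin \cite{RT},
\begin{equation}\label{eq:fmm}
\sum_{i=1}^d\max\{V(x)-V(x+he_i),\,V(x)-V(x-he_i),\,0\}^2=h^2f(x)^2 .
\end{equation}
The value at a node depends only on neighbors with smaller values. The system can therefore be solved in a single pass outwards from $\Gamma$. This is the fast marching method of Tsitsiklis \cite{Tsi} and Sethian \cite{Set}.

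The scheme is consistent to first order, but $u$ is rarely smooth. Its gradient jumps where fronts collide, and its second derivatives blow up at point sources and focal points. The theory of viscosity solutions copes with these singularities at the price of the bound $|V-u|\le Ch^{1/2}$, whereas computations typically show errors of size $h$ or $h\log(1/h)$. We have two aims: to close this gap, and to find out when the method really is slower than first order.

Our starting point is the analysis of shell-based inpainting by Hocking, Holding and Sch\"onlieb \cite{HHS}. They substitute an averaging formula into itself until it reaches the known data. The result is an expectation over a stopped random walk whose drift is the center of mass of the stencil, and martingale estimates then give convergence rates for rough data. In \cite{HHS} the weights are fixed and the limit is a linear transport equation. Here the weights are selected by the solution, so the walk is \emph{controlled}. The main issue is to bound how much a controller can profit from the randomness of the steps.

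\subsection{Organization}
Section \ref{sec:class} defines the class of schemes and discusses earlier work and our contributions. Section \ref{sec:review} checks that the usual methods belong to the class. Section \ref{sec:analysis} makes the connection to stopped random walks and states the main theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:cons} applies it to fast marching, treats obstacles, and proves sharpness. Section \ref{sec:concl} concludes. The proof for obstacles is given in Appendix \ref{app:obs}.

\subsection{Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $B(x,r)$ is a closed ball, and $a_+=\max(a,0)$.
\item $\alpha\in(0,2]$ is a regularity exponent. The class $C^\alpha$ means $C^{0,\alpha}$ if $\alpha\le1$ and $C^{1,\alpha-1}$ if $\alpha>1$, with bounded norm.
\item $h\in(0,1)$ is the radius of the stencils. We set
\begin{equation}\label{eq:scales}
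\eps=h^{2/(2+\alpha)},\qquad K=\eps^{\alpha/2-1}\ge1,\qquad \delta=hK=\eps^\alpha=h^{2\alpha/(2+\alpha)} .
\end{equation}
\item $L\ge1$ bounds all the data. Constants $C,C_1,\dots$ depend only on $d,\alpha,L$, and also on the domain when there are obstacles.
\end{itemize}

\section{Shell-based eikonal solvers}\label{sec:class}

\noindent\textbf{The continuous problem.} Let $F(x,v)$ be continuous on $\R^d\times\R^d$. We assume that it is convex and positively homogeneous of degree one in $v$, and $C^2$ in $v\neq0$. For $|v|=1$ and all $x,z$ we require
\begin{gather}
L^{-1}\le F(x,v)\le L,\qquad |D_v^2F(x,v)|\le L,\tag{F1}\\
|F(x+z,v)+F(x-z,v)-2F(x,v)|\le L|z|^\alpha,\tag{F2}\\
|D_vF(x+z,v)-D_vF(x,v)|\le L|z|^{\alpha/2}.\tag{F3}
\end{gather}
These conditions hold for $F=f(x)|v|$ if $f\in C^\alpha$ and $\inf f>0$. They also hold for uniformly positive Riemannian metrics with $C^\alpha$ coefficients.

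Let $\rho_F(x,y)$ be the infimum of $\int F(\gamma,\gamma')$ over Lipschitz curves from $x$ to $y$. Given a nonempty closed set $\Gamma$ and a continuous $g:\Gamma\to[-L,L]$, put
\begin{equation}\label{eq:u}
u(x)=\min_{y\in\Gamma}\{\rho_F(x,y)+g(y)\}.
\end{equation}
For $F=f(x)|v|$ and compatible data, meaning $g(y')\le\rho_F(y',y)+g(y)$ on $\Gamma$, this is the viscosity solution of \eqref{eq:eik} \cite{Lions}. We use only formula \eqref{eq:u}. It shows that $u$ is $L$-Lipschitz and that $u(x)\le\rho_F(x,x')+u(x')$.

\medskip\noindent\textbf{The discrete problem.} Let $\G\subset\R^d$ be a countable set of nodes, divided into boundary nodes $\G^\partial$, where $V$ is prescribed, and free nodes. A \emph{move} at a free node $x$ is a pair $(w,c)$. Here $w$ is a set of non-negative weights on finitely many nodes, summing to one, and $c$ is a cost. The \emph{center of mass} of the move is $m=\sum_{x'}w(x')(x'-x)$. Given a nonempty set $\mathcal A(x)$ of moves at each free node, the scheme is
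\begin{equation}\label{eq:scheme}
V(x)=\inf_{(w,c)\in\mathcal A(x)}\Big\{c+\sum_{x'}w(x')V(x')\Big\}.
\end{equation}

\begin{definition}
The scheme is \emph{admissible} if the following hold at every free node $x$.
\begin{enumerate}
\item[(S1)] The weights of every move are supported in $B(x,h)$.
\item[(S2)] Every move has $c\ge h/L$ and $c\ge F(x,m)-L\delta h$.
\item[(S3)] For each unit vector $v$, some move has $m=|m|v$ and $c\le F(x,m)+L\delta h$.
\end{enumerate}
\end{definition}

No relation is assumed between the stencils at different nodes, and their second moments are arbitrary.

\subsection{Related theoretical work}
Crandall and Lions \cite{CL} proved the rate $h^{1/2}$ for monotone schemes. The same exponent was later obtained for discretizations of eikonal equations \cite{DE,SMK,Mir}. Better rates are known in more restricted settings.
\begin{itemize}
\item For \emph{constant} speed, Zhao \cite{Zhao} proved an $h|\log h|$ estimate for \eqref{eq:fmm}.
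\item Semiconcavity gives first order when only time is discretized \cite{CDI}. It also gives first order in $L^1$ for convex evolution equations \cite{LT,BC}.
\item Akian and Liu \cite{AL} obtain first order for a fully discrete semi-Lagrangian scheme, using a stochastic control interpretation, under additional regularity assumptions.
\end{itemize}
The closest results in spirit concern vanishing viscosity. For uniformly convex evolution equations with viscosity $\nu$, Cirant and Goffi \cite{CG} and Chaintron and Daudin \cite{CD} proved the rate $\nu|\log\nu|$. Qi \cite{Qi} extended it to degenerate, space-dependent diffusions. These theorems do not apply to \eqref{eq:scheme}, whose numerical diffusion depends on the control and may jump from node to node.

The description of monotone schemes by controlled Markov chains is classical \cite{KD,Tsi}. So is the method of proving semiconcavity by perturbing near-optimal curves \cite{CS}. Our lower bound plays forward and backward distance functions against each other, an idea familiar from weak KAM theory \cite{Ber}.

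\subsection{Contributions}
We establish the following worst-case errors for fast marching.
\begin{center}
\begin{tabular}{ll}
\hline
Problem & Sharp order of the maximum error\\
\hline
$f\in C^{1,1}$ & $h\log(1/h)$\\
$f\in C^\alpha$, $0<\alpha<2$ & $h^{2\alpha/(2+\alpha)}$\\
$f$ Lipschitz, or even smooth, with $C^2$ obstacles & $h^{2/3}$\\
\hline
\end{tabular}
\end{center}
The first two upper bounds hold for all admissible schemes (Theorem \ref{thm:main}), the third is Theorem \ref{thm:obs}, and sharpness is Theorem \ref{thm:sharp}. To our knowledge these are the first two-sided maximum norm estimates of order better than $1/2$ for fast marching with a general variable speed. They improve the classical rate already under the classical assumption that $f$ is Lipschitz.

\section{Review of main methods}\label{sec:review}

Each of the following methods is admissible, after enlarging $L$ if necessary.

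\medskip\noindent\textbf{Fast marching.} Let $F=f(x)|v|$. For $\xi$ in the unit simplex and signs $\sigma_i=\pm1$, take
\begin{equation}\label{eq:moves}
w(x+\sigma_ihe_i)=\xi_i,\qquad c=hf(x)|\xi| .
\end{equation}
Then $m=h\sum_i\sigma_i\xi_ie_i$ can point in any direction, $|m|\ge h/\sqrt d$, and $c=F(x,m)$. For a grid function $\psi$, let $a_i=\max_\pm\{\psi(x)-\psi(x\pm he_i)\}$. Then
\begin{equation}\label{eq:equiv}
\min_{(w,c)}\Big\{c+\sum w\psi\Big\}-\psi(x)=\min_\xi\{hf(x)|\xi|-\xi\cdot a\}.
\end{equation}
The right side is non-negative exactly when $|a_+|\le hf(x)$, and zero exactly when $|a_+|=hf(x)$. Hence \eqref{eq:fmm} is equivalent to \eqref{eq:scheme}, as observed in \cite{Tsi}.

\medskip\noindent\textbf{Unstructured meshes.} Let $\omega(x)$ be a union of simplices with vertices in $\G$, such that $B(x,h/L)\subset\omega(x)\subset B(x,h)$. The Hopf--Lax update \cite{KS,BR} minimizes $F(x,y-x)+IV(y)$ over $y\in\partial\omega(x)$, where $I$ is linear interpolation. In the language of \cite{HHS}, $y$ is a ghost pixel and its barycentric coordinates are equivalent weights. These weights preserve the center of mass, so $m=y-x$ and $c=F(x,m)$.

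\medskip\noindent\textbf{Lax--Friedrichs sweeping.} The scheme of \cite{KOQ} with viscosity coefficient $\theta\ge L$ has one move for each $v$ with $F(x,v)\le1$. It is given by $w(x\pm he_i)=(\theta\pm v_i)/(2d\theta)$ and $c=h/(d\theta)$. Here $m=cv$, so $c\ge F(x,m)$, with equality when $F(x,v)=1$.

\section{Analysis}\label{sec:analysis}

Throughout, $V$ is a real-valued solution of \eqref{eq:scheme} with $V\ge-L$ and at most linear growth. The growth constant will not enter our estimates.

\subsection{Connection to stopped random walks}
A \emph{strategy} selects a move $(w_k,c_k)$ at the current node $X_k$. The next node $X_{k+1}$ is then drawn with probabilities $w_k$. Let $S_k=c_0+\dots+c_{k-1}$, and let $\tau_\partial$ be the first time the walk is in $\G^\partial$. By (S1) and (S2),
\begin{equation}\label{eq:steps}
|X_k-X_0|\le hk\le LS_k .
\end{equation}

\begin{lemma}\label{lem:walk}
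Assume (S1) and (S2), and let $X_0=x_0$.
\begin{enumerate}
\item[(a)] For every strategy and every stopping time $\tau\le\tau_\partial$ with $\E\tau<\infty$, we have $V(x_0)\le\E[S_\tau+V(X_\tau)]$.
\item[(b)] For every $\eta>0$ there is a strategy for which $\tau=\tau_\partial$ satisfies $\E\tau<\infty$ and $\E[S_\tau+V(X_\tau)]\le V(x_0)+\eta$.
\item[(c)] Let $\Phi\ge0$. Suppose that before a stopping time $\tau\le\tau_\partial$, the chosen moves satisfy $c_k+\sum w_k\Phi\le\Phi(X_k)$. Then $\E\tau<\infty$ and $\E[S_\tau+\Phi(X_\tau)]\le\Phi(x_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting \eqref{eq:scheme} into itself $k$ times gives (a) with $\tau\wedge k$ in place of $\tau$. Since $|V(X_{\tau\wedge k})|$ is bounded by a multiple of $1+\tau$, we may let $k\to\infty$.

For (b), choose at step $j$ a move that is within $\eta2^{-j-1}$ of the infimum. Then $\E[S_{\tau\wedge k}+V(X_{\tau\wedge k})]\le V(x_0)+\eta$. As $V\ge-L$, \eqref{eq:steps} gives $\E\tau<\infty$, and Fatou's lemma finishes the argument. The proof of (c) is the same.
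\end{proof}

\subsection{Convergence to the continuum limit}
For $R>0$, define the errors in the boundary data by
\[
e_-=\sup_{\G^\partial}(u-V)_+,\qquad
e_+=\sup\{(V-u)_+(x):\ x\in\G^\partial,\ \text{or } x\in\G \text{ and }\dist(x,\Gamma)\le Rh\}.
\]

\begin{theorem}\label{thm:main}
Assume (F1)--(F3) and let the scheme be admissible. There are constants $C,R,h_0>0$, depending only on $d,\alpha,L$, with the following property. If $h\le h_0$, then at every node $x$ with $\dist(x,\Gamma)\le L$,
\[
-e_--C\Big(h^{\frac{2\alpha}{2+\alpha}}+h\log\frac1h\Big)\le V(x)-u(x)\le e_++C\Big(h^{\frac{2\alpha}{2+\alpha}}+h\log\frac1h\Big).
\]
The lower bound does not require (S3).
\end{theorem}

\begin{remark}
The exponent has a simple heuristic explanation. To stay within distance $\eps$ of a geodesic, the walk must correct its course by angles of order $h/\eps$, at a cost of $(h/\eps)^2$ per unit length. Straying a distance $\eps$ costs $\eps^\alpha$. The two costs balance at the scale \eqref{eq:scales}.
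\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Roadmap.} The proof has four stages.
\begin{enumerate}
\item \textbf{Stage 1:} Smooth the metric at scale $\eps$. Its second derivatives in $x$ are then of size $K^2$.
\item \textbf{Stage 2:} Show that the smoothed distance is semiconcave in each endpoint, with a constant of size $K$ rather than $K^2$.
\item \textbf{Stage 3:} Show that no strategy can carry the walk away from its starting point much faster than a curve of equal cost. This gives the lower bound.
\item \textbf{Stage 4:} Steer the walk towards an optimal point of $\Gamma$. This gives the upper bound.
\end{enumerate}
The lower bound is the delicate one. Applying Lemma \ref{lem:walk}(b) directly to $u$ would require a lower bound on $D^2u$, and there is none at a shock. Stage 3 replaces $u$ by minus the distance from the starting point, whose kinks all have the favorable sign.

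\medskip\noindent\textbf{Stage 1.} Let $\zeta\ge0$ be a smooth even function with integral one, supported in $B(0,1)$. Put $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$ and $G(\cdot,v)=\zeta_\eps*F(\cdot,v)$. Then $G$ is convex and homogeneous in $v$ and satisfies (F1).

Write $\Delta_zF=F(x+z,v)+F(x-z,v)-2F(x,v)$. Since $\zeta$ is even,
\[
G-F=\tfrac12\int\Delta_zF\,\zeta_\eps(z)\,dz,\qquad D_x^2G=\tfrac12\int\Delta_zF\,D^2\zeta_\eps(z)\,dz .
\]
We bound these by (F2). We bound $D_xD_vG$ by (F3), and then $D_xG$ by Euler's identity $G=v\cdot D_vG$. For $\frac12\le|v|\le\frac32$ the result is
\begin{equation}\label{eq:G}
|D_v^2G|\le C,\qquad |D_xG|+|D_xD_vG|\le CK,\qquad |D_x^2G|\le CK^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
|G(x,v)-F(x,v)|\le C\delta|v|,\qquad (1+C\delta)^{-1}\rho_F\le\rho_G\le(1+C\delta)\rho_F .
\end{equation}

\medskip\noindent\textbf{Stage 2.} The next lemma uses only (F1) and \eqref{eq:G} for $G$, together with convexity and homogeneity.

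\begin{lemma}\label{lem:sc}
Fix $y$, and let $\varphi$ be either $\rho_G(\cdot,y)$ or $\rho_G(y,\cdot)$. Let $r=|x-y|>0$ and $\Lambda=C(K+1/r)$, with $C$ large enough.
\begin{enumerate}
\item[(a)] The function $z\mapsto\varphi(x+z)-\Lambda|z|^2$ is concave on $B(0,r/2)$.
\item[(b)] If $\varphi=\rho_G(\cdot,y)$, there is a unit vector $v$ for which the one-sided directional derivative satisfies $\varphi'(x;v)\le-G(x,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We treat $\rho_G(\cdot,y)$. The other case follows by reversing curves. Let $x'\in B(x,r/2)$ and $\ell=\min(r/2,1/K)$. Take any curve $\gamma$ from $x'$ to $y$, parametrized by Euclidean arc length. Its Euclidean length is at least $\ell$. For $|z|\le\ell/2$, the curves
\[
\gamma_\pm(s)=\gamma(s)\pm(1-s/\ell)_+\,z
\]
join $x'\pm z$ to $y$, and $|\gamma_\pm'-\gamma'|\le|z|/\ell\le\frac12$. Add their $G$-lengths and subtract twice that of $\gamma$. The first order terms cancel, so by \eqref{eq:G} the result is at most
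\[
C\ell\Big(K^2|z|^2+K\frac{|z|^2}{\ell}+\frac{|z|^2}{\ell^2}\Big)\le\frac{C|z|^2}{\ell}.
\]
Taking the infimum over $\gamma$ gives
\[
\varphi(x'+z)+\varphi(x'-z)-2\varphi(x')\le C(K+1/r)|z|^2 .
\]
A continuous function that is locally midpoint concave is concave, and (a) follows.

(b) For $0<s<r$, every curve from $x$ to $y$ crosses the sphere $\partial B(x,s)$. Hence $\varphi(x)=\rho_G(x,x+sv_s)+\varphi(x+sv_s)$ for some unit vector $v_s$. Nearly optimal curves from $x$ to $x+sv_s$ have Euclidean length at most $2L^2s$. Freezing $G$ at $x$ and using Jensen's inequality, we get $\rho_G(x,x+sv_s)\ge sG(x,v_s)-CKs^2$. Let $s\to0$ along a sequence for which $v_s\to v$. Since $\varphi$ is Lipschitz, and its directional derivatives exist by (a), the claim follows.
\end{proof}

Now consider a move at a node $x$ with $r\ge2h$, and write $X'$ for the random next node. Part (a) and Jensen's inequality give
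\begin{equation}\label{eq:jensen}
\E\varphi(X')\le\varphi(x+m)-\Lambda|m|^2+\Lambda h^2 .
\end{equation}
Put $t=\varphi(x)$, so that $r/L\le t\le Lr$. Using $hK=\delta$ and $h\le Lc$, we find
\begin{equation}\label{eq:noise}
\Lambda h^2\le Cc\Big(\delta+\frac h{t+h}\Big).
\end{equation}

\medskip\noindent\textbf{Stage 3.} Fix a node $x_0$ with $\dist(x_0,\Gamma)\le L$, and let $\varphi=\rho_G(x_0,\cdot)$.

\smallskip\noindent\emph{Step 1: one move.} Consider any move at any free node $x$. Put $t=\varphi(x)$ and $\Delta=\varphi(X')-t$, so that $|\Delta|\le Lh$. We claim that
\begin{equation}\label{eq:one}
\E\Delta\le c\Big(1+C_1\delta+\frac{C_1h}{t+h}\Big).
\end{equation}
Traveling along a straight segment and using \eqref{eq:G}, \eqref{eq:close} and (S2), we get
\[
\varphi(x+m)-\varphi(x)\le G(x,m)+CKh^2\le c(1+C\delta).
\]
If $|x-x_0|\ge2h$, then \eqref{eq:one} follows from \eqref{eq:jensen} and \eqref{eq:noise}. Otherwise $h/(t+h)\ge1/(2L+1)$, and \eqref{eq:one} follows from $\Delta\le L^2c$.

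\smallskip\noindent\emph{Step 2: absorbing the singular term.} Let $A=C_1+2L^3$ and
\[
\psi(t)=t-Ah\log\Big(1+\frac t{(A+1)h}\Big),\qquad t\ge0 .
\]
With $T=t+(A+1)h$, we have $\psi'(t)=(t+h)/T\in(0,1)$ and $\psi''(t)=Ah/T^2$. In particular $\psi\ge0$. Since $A\ge2L$, the quantity $T$ decreases by at most half between $t$ and $t+\Delta$. The Taylor remainder of $\psi$ is therefore at most
\[
\frac{2Ah}{T^2}L^2h^2\le\frac{2L^2h^2}{T}\le\frac{2L^3ch}T .
\]
Combining this with \eqref{eq:one},
\begin{equation}\label{eq:super}
\E\psi(\varphi(X'))-\psi(\varphi(x))\le c\Big(C_1\delta+\frac{t+h+C_1h+2L^3h}{T}\Big)=c(1+C_1\delta).
\end{equation}
Thus, under \emph{every} strategy, $\psi(\varphi(X_k))-(1+C_1\delta)S_k$ is a supermartingale starting at zero.

\smallskip\noindent\emph{Step 3: stopping.} We may assume $V(x_0)\le u(x_0)$, and $u(x_0)\le L+L^2$. Use the strategy of Lemma \ref{lem:walk}(b) with $\eta\le1$ and $\tau=\tau_\partial$. Since $V\ge-L$, we have $\E S_\tau\le C$. By \eqref{eq:super} and Fatou's lemma,
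\[
\E\psi(\varphi(X_\tau))\le(1+C_1\delta)\E S_\tau .
\]
By \eqref{eq:steps}, $\varphi(X_\tau)\le L^2S_\tau$. The concavity of the logarithm now gives
\[
\E\varphi(X_\tau)\le(1+C_1\delta)\E S_\tau+Ah\log\Big(1+\frac{L^2\,\E S_\tau}h\Big)\le\E S_\tau+C\Big(\delta+h\log\frac1h\Big).
\]
Finally, $u(x_0)\le\rho_F(x_0,X_\tau)+u(X_\tau)\le(1+C\delta)\varphi(X_\tau)+V(X_\tau)+e_-$. Taking expectations,
\[
u(x_0)\le\E[S_\tau+V(X_\tau)]+e_-+C\Big(\delta+h\log\frac1h\Big).
\]
The expectation is at most $V(x_0)+\eta$. Letting $\eta\to0$ proves the lower bound.

\medskip\noindent\textbf{Stage 4.} Let $y\in\Gamma$ attain the minimum in \eqref{eq:u} at $x_0$. Now let $\varphi=\rho_G(\cdot,y)$, and note that $\varphi(x_0)\le C$.

At a free node $x$ with $|x-y|\ge2h$, take $v$ from Lemma \ref{lem:sc}(b) and the corresponding move from (S3). By concavity, $\varphi(x+m)-\Lambda|m|^2\le\varphi(x)-G(x,m)$. With $t=\varphi(x)$, the estimates \eqref{eq:jensen}, \eqref{eq:noise}, \eqref{eq:close} and (S3) yield
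\[
\E\varphi(X')-t\le-c\Big(1-C_2\delta-\frac{C_2h}{t+h}\Big),
\]
where we take $C_2\ge1$. Choose $R=4C_2L$, and choose $h_0$ so that $C_2\delta\le\frac14$. If $|x-y|>Rh$, the bracket is then at least $\frac12$. The function $\chi(t)=t+2C_2h\log(1+t/h)$ is concave and increasing. Hence, for such $x$,
\[
\E\chi(\varphi(X'))-\chi(t)\le-c\Big(1+\frac{2C_2h}{t+h}\Big)\Big(1-C_2\delta-\frac{C_2h}{t+h}\Big)\le-c(1-C_2\delta).
\]

Use these moves until the first time $\tau$ at which the walk lies in $\G^\partial\cup B(y,Rh)$. Lemma \ref{lem:walk}(c) applies with $\Phi=\chi(\varphi)/(1-C_2\delta)$. At the final node,
\[
V(X_\tau)\le e_++g(y)+\rho_F(X_\tau,y)\le e_++g(y)+(1+C\delta)\Phi(X_\tau).
\]
By Lemma \ref{lem:walk}(a) and (c),
\[
V(x_0)\le e_++g(y)+(1+C\delta)\Phi(x_0)\le u(x_0)+e_++C\Big(\delta+h\log\frac1h\Big).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Consequences}\label{sec:cons}

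\subsection{The fast marching method}
We say that the boundary nodes \emph{resolve} $\Gamma$ if each of them is within $Lh$ of $\Gamma$, and each point of $\Gamma$ is within $Lh$ of one of them. For fast marching no thicker initialization layer is needed.

\begin{corollary}\label{cor:fmm}
Let $f\in C^\alpha$ with $\inf f>0$. Let $V\ge-L$ solve \eqref{eq:fmm} at the free nodes of $h\Z^d$. Suppose that the boundary nodes resolve $\Gamma$ and that $|V-u|\le Lh$ on them. Then, for small $h$, at all nodes within distance $L$ of $\Gamma$,
\[
|V-u|\le\begin{cases}Ch\log(1/h)&\text{if }\alpha=2,\\ Ch^{2\alpha/(2+\alpha)}&\text{if }0<\alpha<2.\end{cases}
\]
\end{corollary}
\begin{proof}
The moves \eqref{eq:moves} include a deterministic step to any neighbor, at a cost of at most $Lh$. From a node $x$, follow a shortest lattice path to the boundary nodes. Since $u$ is Lipschitz, this shows that $V(x)\le u(x)+C(h+\dist(x,\Gamma))$. So $V$ grows at most linearly and $e_+\le Ch$. Also $e_-\le Lh$, and Theorem \ref{thm:main} applies.
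\end{proof}

The set $\Gamma$ may be a point, or the boundary of an arbitrary open set. If $g$ is compatible, the hypothesis on the boundary nodes is met by copying the value of $g$ from a nearest point of $\Gamma$.

\subsection{Obstacles}
Let $D$ be a bounded connected open set with $C^2$ boundary, and let $\Gamma\subset\overline D$ be compact and nonempty. Let $u_D(x)$ be the infimum of $\int f(\gamma)|\gamma'|$ over curves \emph{in $\overline D$} from $x$ to $\Gamma$. The nodes are now $h\Z^d\cap\overline D$, and neighbors outside $\overline D$ are omitted from \eqref{eq:fmm}. Equivalently, only those moves \eqref{eq:moves} that are supported in $\overline D$ are allowed. Condition (S3) then fails next to $\partial D$.

\begin{theorem}\label{thm:obs}
Let $f$ be $L$-Lipschitz with $L^{-1}\le f\le L$. Suppose that the boundary nodes resolve $\Gamma$. Let $V$ vanish on them and solve the scheme at all other nodes. Then, for small $h$,
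\[
\max_{h\Z^d\cap\overline D}|V-u_D|\le Ch^{2/3}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:obs}.
\end{proof}

\subsection{Sharpness}
In the following examples $g=0$, and $V$ is the non-negative solution of the fast marching scheme that vanishes on the boundary nodes. Write $s=(x_1+x_2)/\sqrt2$ and $n=(x_1-x_2)/\sqrt2$.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$, $0<\alpha\le2$, $\Gamma=\G^\partial=\{0\}$, and $f=1+|n|^\alpha/(1+|n|^\alpha)\in C^\alpha$. At the nodes $x=(jh,jh,0,\dots,0)$ with $j\ge0$,
\[
V(x)-u(x)\ge\frac{|x|}{2025}\Big(\frac h{\sqrt2}\Big)^{2\alpha/(2+\alpha)} .
\]
\item[(b)] The exponent $2/3$ in Theorem \ref{thm:obs} cannot be improved, even if $\partial D$ and $f|_{\overline D}$ are $C^\infty$.
\item[(c)] Let $d=2$ and $f\equiv1$. Let $\Gamma$ be the unit circle, and let $\G^\partial$ consist of the nodes with $1\le|x|\le1+h$. Then
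\[
V(0)-u(0)\le-(1-I)\,h\log\frac1h+Ch,\qquad I=\int_0^1\sqrt{t^2+(1-t)^2}\,dt<1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In this proof put $k=h/\sqrt2$, $\lambda=k^{2/(2+\alpha)}$ and $\kappa=\lambda^\alpha/2025$. Then $k\le\lambda\le1$ and $k/\lambda=45\sqrt\kappa$. Define
\[
\psi(x)=(1+\kappa)s+\phi(n),\qquad \phi(n)=\sqrt\kappa\,\big(\sqrt{\lambda^2+n^2}-\lambda\big).
\]
The function $\psi$ increases in $x_1$ and $x_2$ and does not depend on the other coordinates. Let $p_-=(\phi(n)-\phi(n-k))/k$ and $p_+=(\phi(n+k)-\phi(n))/k$. Then $p_-\le p_+$ and $|p_\pm|\le\sqrt\kappa$. In the notation of \eqref{eq:equiv},
\[
\frac{|a_+|^2}{h^2}=\frac{(1+\kappa+p_-)^2+(1+\kappa-p_+)^2}2\le1+4\kappa-(p_+-p_-).
\]
If $|n|\ge\lambda$, then $f^2\ge1+\lambda^\alpha\ge1+4\kappa$. If $|n|\le\lambda$, then
\[
p_+-p_-\ge k\min_{[-2\lambda,2\lambda]}\phi''=\frac{k\sqrt\kappa}{5^{3/2}\lambda}\ge4\kappa .
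\]
In both cases $|a_+|\le hf(x)$. By \eqref{eq:equiv}, $S_j+\psi(X_j)$ is a submartingale under every strategy. Stop it at $\tau_\partial$ under the strategy of Lemma \ref{lem:walk}(b). Since $\psi$ is Lipschitz and $\psi(0)=0$, we obtain $V\ge\psi$. At the stated nodes, $\psi=(1+\kappa)|x|$ and $u=|x|$.

(b) Take $\alpha=1$ in (a). Choose a smooth domain $D\subset\{n>0\}$ whose boundary contains the segment from $0$ to $(1,1,0,\dots,0)$. Then $f=1+n/(1+n)$ is smooth on $\overline D$, and $u_D=|x|$ on the segment. Removing moves does not affect the submartingale property, so the bound of (a) still holds there.

(c) Move from $0$ to $(h,h)$ in two deterministic steps. From then on, use the outward move with $\xi=X_k/(kh)$, noting that the coordinates of $X_k$ sum to $kh$. This walk is P\'olya's urn. Consequently, as long as it has not been stopped, the first coordinate of $X_k/h$ is uniform on $\{1,\dots,k-1\}$. By the trapezoidal rule,
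\[
b_k:=\frac{\E|X_k|}{kh}=\frac{kI-1+O(1/k)}{k-1}=I-\frac{1-I}{k-1}+O(k^{-2}).
\]
The expected cost of step $k$ is $hb_k$. Let $N$ be the largest integer with $Nh<1$. The walk cannot stop by time $N$, and
\[
\E S_N=NhI-(1-I)h\log N+O(h),\qquad \E|X_N|=NhI+O(h).
\]
Each of these moves is radial in the mean, so $\E|X'|\ge|x+m|=|x|+c$. The exit time $\tau$ is bounded and $|X_\tau|\le1+h$. Hence $\E[S_\tau-S_N]\le1+h-\E|X_N|$. Lemma \ref{lem:walk}(a) gives
\[
V(0)\le\E S_\tau\le1-(1-I)h\log N+O(h),
\]
while $u(0)=1$.
\end{proof}

Part (c) shows that the logarithm is not just an artifact of point sources. It appears with constant speed and an analytic boundary, because at a focal point the controller profits from the noise.

\section{Conclusions and Future Work}\label{sec:concl}

We have carried the stopped random walk analysis of \cite{HHS} from linear transport to the eikonal equation, where the walk is controlled. Our conclusions are as follows.
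\begin{enumerate}
\item For $C^{1,1}$ speeds, fast marching is first order in the maximum norm up to a logarithm, whatever the singularities of the solution. The logarithm is necessary.
\item For $C^\alpha$ speeds with $\alpha<2$, the sharp order is $2\alpha/(2+\alpha)$. For Lipschitz speeds this is $2/3$.
\item With smooth obstacles the sharp order is $2/3$, even for smooth speeds.
\end{enumerate}
Several questions lie outside our analysis.
\begin{enumerate}
\item What is the sharp rate when the speed jumps across a smooth interface?
\item What is it for polyhedral obstacles?
\item Second order fast marching uses negative weights, so there is no random walk. Does it nevertheless satisfy the bounds above?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AL} M. Akian, S. Liu, Convergence and error estimates of a semi-Lagrangian scheme for the minimum time problem, preprint (2024).
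\bibitem{BC} A. Basti, F. Camilli, $L^p$ estimates for numerical approximation of convex Hamilton--Jacobi equations, arXiv:2512.24051.
\bibitem{Ber} P. Bernard, Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
\bibitem{BR} F. Bornemann, C. Rasch, Finite-element discretization of static Hamilton--Jacobi equations based on a local variational principle, Comput. Vis. Sci. 9 (2006).
\bibitem{CS} P. Cannarsa, C. Sinestrari, Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control, Birkh\"auser (2004).
\bibitem{CDI} I. Capuzzo-Dolcetta, H. Ishii, Approximate solutions of the Bellman equation of deterministic control theory, Appl. Math. Optim. 11 (1984).
\bibitem{CD} L.-P. Chaintron, S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, preprint (2025).
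\bibitem{CG} M. Cirant, A. Goffi, Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the role of convexity, preprint (2025).
\bibitem{CL} M. G. Crandall, P.-L. Lions, Two approximations of solutions of Hamilton--Jacobi equations, Math. Comp. 43 (1984).
\bibitem{DE} K. Deckelnick, C. M. Elliott, Uniqueness and error analysis for Hamilton--Jacobi equations with discontinuities, Interfaces Free Bound. 6 (2004).
\bibitem{HHS} L. R. Hocking, T. Holding, C.-B. Sch\"onlieb, Numerical analysis of shell-based geometric image inpainting algorithms and their semi-implicit extension, arXiv:1707.09713.
\bibitem{KOQ} C. Y. Kao, S. Osher, J. Qian, Lax--Friedrichs sweeping scheme for static Hamilton--Jacobi equations, J. Comput. Phys. 196 (2004).
\bibitem{KS} R. Kimmel, J. A. Sethian, Computing geodesic paths on manifolds, Proc. Natl. Acad. Sci. USA 95 (1998).
\bibitem{KD} H. J. Kushner, P. Dupuis, Numerical Methods for Stochastic Control Problems in Continuous Time, 2nd ed., Springer (2001).
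\bibitem{LT} C.-T. Lin, E. Tadmor, $L^1$-stability and error estimates for approximate Hamilton--Jacobi solutions, Numer. Math. 87 (2001).
\bibitem{Lions} P.-L. Lions, Generalized Solutions of Hamilton--Jacobi Equations, Pitman (1982).
\bibitem{Mir} J.-M. Mirebeau, Riemannian fast-marching on Cartesian grids, using Voronoi's first reduction of quadratic forms, SIAM J. Numer. Anal. 57 (2019).
\bibitem{Qi} J. Qi, Convergence rates for vanishing viscosity approximations of possibly degenerate viscous Hamilton--Jacobi equations, arXiv:2607.05186.
\bibitem{RT} E. Rouy, A. Tourin, A viscosity solutions approach to shape-from-shading, SIAM J. Numer. Anal. 29 (1992).
\bibitem{Set} J. A. Sethian, A fast marching level set method for monotonically advancing fronts, Proc. Natl. Acad. Sci. USA 93 (1996).
\bibitem{SMK} A. Shum, K. Morris, A. Khajepour, Convergence rate for the ordered upwind method, J. Sci. Comput. 68 (2016).
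\bibitem{Telea} A. Telea, An image inpainting technique based on the fast marching method, J. Graphics Tools 9 (2004).
\bibitem{Tsi} J. N. Tsitsiklis, Efficient algorithms for globally optimal trajectories, IEEE Trans. Automat. Control 40 (1995).
\bibitem{Zhao} H. Zhao, A fast sweeping method for eikonal equations, Math. Comp. 74 (2005).
\end{thebibliography}

\appendix
\section{Proof of Theorem \ref{thm:obs}}\label{app:obs}

Here $\alpha=1$, so $\eps=\delta=h^{2/3}$ and $K=h^{-1/3}$. The idea is to replace the obstacle by a Lipschitz penalty, and then to add a boundary layer that keeps the walk inside $\overline D$.

Let $b$ be the signed distance to $\partial D$, negative in $D$. Fix $r_0>0$ such that $b$ is $C^2$ on $\{|b|\le2r_0\}$, and write $\nu=\nabla b$ there. We call $-b$ the \emph{depth}. For $-r_0\le a\le0$, the projection
\[
\pi_a(x)=x-(b(x)-a)_+\,\nu(x)
\]
maps $\{b\le r_0\}$ to $\{b\le a\}$. It is the identity on $\{b\le a\}$.

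\medskip\noindent\textbf{Step 1: two properties of $V$.} Since costs are positive, $V$ cannot attain its minimum at a free node. Thus $V\ge0$. Deterministic moves then give $V(x)\le V(x')+Lh$ for all adjacent nodes. We claim that
\begin{equation}\label{eq:lip}
V(x)\le V(x')+C|x-x'|
\end{equation}
whenever $r=|x-x'|$ is smaller than a constant depending on $D$.

If $x$ has depth at least $r$, a shortest lattice path from $x$ to $x'$ stays in $B(x,r)\subset\overline D$, and we are done. Otherwise choose $e\in\{\pm e_i\}$ with $e\cdot\nu(x)\le-1/\sqrt d$. Then $e\cdot\nu\le-1/(2\sqrt d)$ on a ball of fixed radius about $x$. Moving both nodes $\lceil2\sqrt d\,r/h\rceil$ steps in the direction $e$ keeps them in $\overline D$ and reduces us to the first case.

\medskip\noindent\textbf{Step 2: penalization.} Let $f_0$ be $L$-Lipschitz with values in $[1/L,L]$. Let $P\ge0$ be bounded, Lipschitz and non-decreasing, with slope one on $[a,r_0]$ and $P(0)\le1/M$. Let $\rho$ be the distance for the metric $f_0e^{MP(b)}|v|$. We claim that if $M$ is large, depending only on $d$, $D$ and $L$, then for $x,y\in\overline D$:
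\begin{enumerate}
\item[(i)] only curves in $\{b\le r_0\}$ need be considered in the definition of $\rho(x,y)$;
\item[(ii)] $\pi_a$ does not increase the length of such curves.
\end{enumerate}
For (i), curves in $\overline D$ show that $\rho(x,y)$ is bounded independently of $M$. A curve that reaches $\{b=r_0\}$ has length at least $L^{-1}\int_0^{r_0}e^{Ms}\,ds$, which exceeds this bound for large $M$.

For (ii), put $\sigma=(b-a)_+$. The projection stretches Euclidean lengths by at most $e^{C\sigma}$ and multiplies $f_0$ by at most $e^{L^2\sigma}$. It multiplies $e^{MP(b)}$ by exactly $e^{-M\sigma}$. So $M\ge C+L^2$ suffices. We fix such an $M$.

\medskip\noindent\textbf{Step 3: the lower bound.} Take $f_0=f$, $a=0$ and $P(s)=\min(s_+,r_0)$. The penalized metric satisfies (F1)--(F3) with $\alpha=1$ and agrees with $f|v|$ on $\overline D$. By Step 2, the corresponding function \eqref{eq:u} with $g=0$ equals $u_D$ on $\overline D$. The allowed moves satisfy (S1) and (S2), and $e_-\le Ch$. The lower bound in Theorem \ref{thm:main} therefore gives $V\ge u_D-Ch^{2/3}$.

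\medskip\noindent\textbf{Step 4: a distance function that increases towards the wall.} Now take $f_0=\zeta_\eps*f$. Choose a smooth $P$ that vanishes on $(-\infty,-3\eps]$, has slope one on $[-2\eps,r_0]$, is constant on $[2r_0,\infty)$, and satisfies $0\le P'\le1$ and $|P''|\le C/\eps$. For small $h$ we have $P(0)\le1/M$.

Put $\tilde f=f_0e^{MP(b)}$ and $G=\tilde f|v|$. Then $G$ satisfies (F1), with a larger constant, and \eqref{eq:G}. Also $|\tilde f-f|\le C\delta$ on $\overline D$.

Fix a node $x_0$. Let $y_0\in\Gamma$ be a point realizing $u_D(x_0)$, and set $y=\pi_{-2\eps}(y_0)$ and $\varphi=\rho_G(\cdot,y)$. Then
\begin{equation}\label{eq:start}
\varphi(x_0)\le u_D(x_0)+C\delta .
\end{equation}
For $-2\eps\le a\le0$ the projection $\pi_a$ fixes $y$, so Step 2 gives $\varphi(\pi_ax)\le\varphi(x)$ on $\overline D$. Hence $\nabla\varphi\cdot\nu\ge0$ at points of differentiability in $\{-2\eps<b<0\}$. By Lemma \ref{lem:sc}(b), $|\nabla\varphi|\ge\tilde f$ at points of differentiability other than $y$.

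Let $C_0$ be a Lipschitz constant of $\varphi$, independent of $h$. Let $x\in D$ with $|x-y|\ge2h$, and put $t=\varphi(x)$. Taking a limit of gradients at nearby points and using Lemma \ref{lem:sc}(a), we obtain a vector $p$ such that
\begin{equation}\label{eq:p}
\begin{gathered}
\tilde f(x)\le|p|\le C_0,\qquad p\cdot\nu(x)\ge0\ \text{ if }b(x)>-2\eps,\\
\varphi(x+z)\le\varphi(x)+p\cdot z+Ch\Big(\delta+\frac h{t+h}\Big)\quad\text{for }|z|\le h .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 5: the boundary layer.} Put $\beta_0=4\sqrt d\,(4C_0+L)$. For a constant $A\ge1$ and depths $s\ge0$, define
\[
\theta(s)=\frac{\beta_0}{1+(s-2h)_+/(Ah)},\qquad \beta(s)=(\theta(s)-\theta(\eps))_+,\qquad B(s)=\int_s^\infty\beta .
\]
We have $|\theta'|\le\theta^2/(\beta_0Ah)$, and $\theta$ changes by at most a factor of $2$ over a distance $h$. Moreover $\theta\le\beta+\theta(\eps)$, and $\theta(\eps)\le2\beta_0A\sqrt\delta$ for small $h$. Therefore
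\begin{equation}\label{eq:beta}
h\operatorname*{ess\,sup}_{|s'-s|\le h}|\beta'(s')|\le\frac{4\theta(s)^2}{\beta_0A}\le\frac{8\beta(s)^2}{\beta_0A}+32\beta_0A\delta .
\end{equation}
Also $0\le B\le CAh\log(1/h)$. For a second constant $A'\ge1$, define on $\overline D$
\[
\Phi=(1+A'\delta)\,\chi(\varphi)+B(-b),\qquad \chi(t)=t+A'h\log(1+t/h).
\]

We will choose $A$, then $A'$, then $R\ge2$, and finally take $h$ small. We require $R$ large enough that $A'h/(t+h)\le1$ whenever $|x-y|>Rh$, and $h$ small enough that $A'\delta\le1$. At such points $x$, the number $\mu=(1+A'\delta)\chi'(t)$ satisfies
\[
1+A'\Big(\delta+\frac h{t+h}\Big)\le\mu\le4 .
\]
Since $\chi$ is concave,
\begin{equation}\label{eq:Phi}
\Phi(x+z)-\Phi(x)\le\mu\big(\varphi(x+z)-\varphi(x)\big)+B(-b(x+z))-B(-b(x)).
\end{equation}
We claim that every free node $x$ with $|x-y|>Rh$ has an allowed move with
\begin{equation}\label{eq:lyap}
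c+\E\Phi(X')\le\Phi(x).
\end{equation}
Let $s$ be the depth of $x$. In the two cases below, the constants $C$ do not depend on $A$ or $A'$.

\smallskip\noindent\emph{Case 1: $s<h$.} Step deterministically in an axis direction $e$ with $e\cdot\nu(x)\le-1/\sqrt d$. For small $h$ the depth increases by at least $h/(2\sqrt d)$, so the move is allowed. The depth stays below $2h$, where $\beta\ge\beta_0/2$. Hence $B$ decreases by at least $\beta_0h/(4\sqrt d)=(4C_0+L)h$. The first term on the right of \eqref{eq:Phi} is at most $4C_0h$, and $c\le Lh$. This proves \eqref{eq:lyap}.

\smallskip\noindent\emph{Case 2: $s\ge h$.} All moves are allowed. Put $q=\mu p+\beta(s)\nu(x)$, where the second term is zero if $s\ge\eps$. By \eqref{eq:p}, $|q|^2\ge\mu^2\tilde f(x)^2+\beta(s)^2$. As $\mu\tilde f$ and $\beta$ are bounded,
\begin{equation}\label{eq:gain}
|q|-f(x)\ge\frac1C\Big[A'\Big(\delta+\frac h{t+h}\Big)+\beta(s)^2\Big]-C\delta .
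\end{equation}
Take the move whose center of mass $m$ points along $-q$. It has $|m|\ge h/\sqrt d$ and $c=f(x)|m|$. Expand $B(-b)$ to second order in \eqref{eq:Phi}. By \eqref{eq:p} and \eqref{eq:beta},
\[
c+\E\Phi(X')-\Phi(x)\le-(|q|-f(x))\,|m|+Ch\Big(A\delta+\frac h{t+h}+\frac{\beta(s)^2}A\Big).
\]
In view of \eqref{eq:gain}, the right side is non-positive if we choose first $A$ and then $A'$ large enough. This proves \eqref{eq:lyap}.

\medskip\noindent\textbf{Step 6: the upper bound.} Use these moves until the first time $\tau$ at which the walk is at a boundary node or in $B(y,Rh)$. In either case $X_\tau$ is within $C\eps$ of a boundary node, so $V(X_\tau)\le C\delta$ by \eqref{eq:lip}. Lemma \ref{lem:walk}(a), Lemma \ref{lem:walk}(c) and \eqref{eq:start} now give
\[
V(x_0)\le\E S_\tau+C\delta\le\Phi(x_0)+C\delta\le u_D(x_0)+Ch^{2/3}. \qquad\qed
\]

\end{document}
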